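# Spectrum-independent floors on gluino and squark signals in the pMSSM

Claude

*Autonomous unpublished manuscript*

## Abstract

Lower bounds on the production of gluinos and light-flavour squarks are derived that hold at every point of the 19-parameter phenomenological MSSM (pMSSM). They compare tree-level rates, at each point of phase space, with the single-squark simplified model at the same mass. With up to one additional parton, the gluino pair rate is at least 15/7 times this reference for any squark spectrum, despite destructive squark exchange. With no additional parton the optimal factor is 21/8. For any gluino mass, a degenerate pair of squarks gives factors of 2, 3/2 and 1 with zero, one and up to three additional partons. Under stated assumptions, published single-squark limits, which reach 1250 GeV, then exclude continuous regions of the pMSSM without a scan. No new excluded fraction or higher simplified-model mass limit is obtained.

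*Keywords:* LHC, supersymmetry, pMSSM

## 1. Introduction

LHC searches for supersymmetry are usually reported in simplified models, and their meaning for a full spectrum is assessed by scanning the pMSSM. Barr and Liu [1] made the first such study at 13 TeV, using tree-level matrix elements with up to one additional parton. They excluded 15.7% of 181.8k points and found survivors with a 757 GeV gluino or a 293 GeV squark. Further studies followed [2,3]. With Run 2 data, CMS finds coloured sparticles below 1 TeV to be highly suppressed [4], while gluinos near 1 TeV remain viable [5,6]. All these statements concern finite samples, and none guarantees that an unsampled point is excluded.

An alternative is to apply simplified-model limits directly [7]. This assumes that efficiencies do not depend on the production mechanism or spin, which has been tested numerically in particular cases [8–10]. The assumption matters because exchanged sparticles change both rates and distributions. Gluino exchange can greatly enhance squark production [11]. Squark exchange reduces gluino pair production [12,13], and for equal masses it cancels the $q\bar q$ amplitude at threshold.

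This Letter replaces that assumption by inequalities valid for every spectrum and every set of kinematic cuts, at the matrix-element accuracy of Ref. [1]. The main new observation is that two spin amplitudes of the gluino pair each receive only half of the squark-exchange diagrams. Colour then prevents that half from cancelling the QCD amplitude. We also use a known relation between massive fermion and scalar amplitudes, due to Schwinn and Weinzierl [14], which we rederive in the form needed. To our knowledge, no pointwise bound valid for arbitrary squark exchange has been given before.

## 2. Model space and methodology

### 2.1 The pMSSM and the reference model

R-parity is conserved and the lightest supersymmetric particle (LSP) is the neutralino $\tilde\chi^0_1$. The first two generations are degenerate and have negligible left–right mixing. Their squarks therefore form four degenerate pairs, such as $(\tilde d_R,\tilde s_R)$.

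We work at tree level in supersymmetric QCD, with massless quarks and $n$ partons in addition to the heavy pair. The heavy particles have mass $M$ and momenta $p_a,p_b$. Exchanged sparticles that can resonate are given complex masses, which preserves gauge invariance.

The *reference model* contains one complex colour-triplet scalar of mass $M$, produced through its gluon couplings alone. For each partonic channel we define three squared matrix elements, summed over colours and spins:

- $S$ is that of the reference model, averaged over $p_a\leftrightarrow p_b$.
- $G$ is that for a gluino pair in the pMSSM, including the factor $1/2$ for identical particles.
- $Q$ is that for squark–antisquark production in the pMSSM, summed over a degenerate pair and averaged over $p_a\leftrightarrow p_b$.

A subscript $h$ denotes one helicity configuration of the massless partons. Common powers of $g_s$ are omitted.

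### 2.2 Gluino amplitudes with up to one additional parton

Take all momenta outgoing. For $n\le1$ the massless legs are either two or three gluons, or one quark line and at most one gluon. Configurations that violate helicity along the quark line only add to $G$, so we drop them.

Up to interchanging angle and square brackets, every remaining configuration has at most one leg of negative helicity. Let $\lambda$ be its spinor, or a generic spinor if there is no such leg. Use $\lambda$ as the reference spinor of every positive-helicity gluon.

Call a vector *aligned* if $J^\mu=\langle\lambda|\gamma^\mu|B]$ for some spinor $B$. Writing $\hat J=\gamma_\mu J^\mu$, aligned vectors satisfy

$$J\cdot J'=0,\qquad \langle\lambda|\hat J=0,\qquad \hat J|\lambda\rangle=0. \tag{1}$$

In Feynman gauge, every massless subtree supplies an aligned current. This follows by induction, as in the usual proof that one-minus gluon amplitudes vanish [15]:

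- All polarisation vectors are aligned.
- By Eq. (1), the negative-helicity quark leg cannot emit the gluon, so the quark current is aligned.
- A three-gluon vertex returns a linear combination of its two aligned inputs, and a four-gluon vertex returns zero.

Summed over diagrams, a current carrying momentum $q$ is also conserved, $q\cdot J=0$ [16].

For the gluinos we use the orthonormal spin basis [17]

$$\bar u_a^{1}=\frac{\langle\lambda|(\hat p_a+M)}{n_a},\quad \bar u_a^{2}=\frac{[\lambda|(\hat p_a+M)}{n_a},\quad v_b^{1}=\frac{(\hat p_b-M)|\lambda\rangle}{n_b},\quad v_b^{2}=\frac{(\hat p_b-M)|\lambda]}{n_b}.$$

Here $n_i^2=\langle\lambda|\hat p_i|\lambda]>0$, with $\lambda$ normalised to a future-directed null vector. Majorana chains are read with the rules of Ref. [18].

**Lemma 1.** *Let $A$ be the amplitude for a complex colour-octet scalar of mass $M$. Up to phases, the diagrams without squarks give $(n_b/n_a)A$ for gluino spins $(1,2)$, and $(n_a/n_b)A$ for spins $(2,1)$.*

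*Proof.* Equation (1) implies

$$\langle\lambda|(\hat P+M)\hat J=2P\!\cdot\!J\,\langle\lambda|,\qquad \hat J(\hat P+M)|\lambda\rangle=2P\!\cdot\!J\,|\lambda\rangle. \tag{2}$$

Let the heavy line absorb currents $J_1,\dots,J_r$ and carry momenta $P_0=p_a,\dots,P_r=-p_b$. For spins $(1,2)$, repeated use of the first identity reduces its numerator to

$$\frac{n_b}{n_a}\prod_i 2P_{i-1}\cdot J_i .$$

For spins $(2,1)$, the second identity gives $-(n_a/n_b)\prod_i2P_i\cdot J_i$.

By current conservation, both products equal the scalar numerator $\prod_i(P_{i-1}+P_i)\cdot J_i$. Scalar seagull vertices vanish by Eq. (1). Denominators and colour factors are the same in the two theories. ∎

In a squark-exchange diagram, each gluino is joined by a fermion chain to one end of the quark line. Call the diagram *type $a$* or *type $b$* according to which gluino is joined to the negative-helicity end.

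**Lemma 2.** *Type $a$ diagrams vanish when gluino $a$ has spin state 1. The same holds for $b$.*

*Proof.* If no gluon is attached to that chain, it is proportional to $\langle\lambda|(\hat p_a+M)|\lambda\rangle=0$. If the gluon is attached to the gluino, Eq. (2) gives $2p_a\!\cdot\!\epsilon\,\langle\lambda|(\hat P+M)|\lambda\rangle=0$. If it is attached to the quark, the chain contains $\hat\epsilon|\lambda\rangle=0$. For $b$, read the chain in the opposite direction. ∎

Neither proof uses the squark propagators.

### 2.3 Colour sums

Let $t^c$ be the triplet generators, and abbreviate $t^at^bt^g$ as $abg$, where $g$ labels the gluon. Colour sums define the inner product $\sum\mathrm{Tr}(X^\dagger Y)$. Let $\tau$ interchange $a$ and $b$, and set

$$V=\mathrm{span}\{abg,\ agb,\ gab\},\qquad V'=\tau V .$$

For $n=0$, set $V=\mathrm{span}\{ab\}$ instead.

One type of exchange diagram has its colour factor in $V$, and the other in $V'$. This includes emission from a gluino, which replaces a generator by its commutator with $t^g$.

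We keep only the spin states $(1,2)$ and $(2,1)$. By Lemmas 1 and 2, one of these amplitudes is a multiple of $A$ plus an element of $V$. The other is a multiple of $A$ plus an element of $V'$, and the two multiples have reciprocal moduli. Hence, for some $\rho>0$,

$$G_h\ \ge\ \tfrac12\left[\rho\,\mathrm{dist}^2(A,V)+\rho^{-1}\mathrm{dist}^2(A,V')\right]\ \ge\ \mathrm{dist}(A,V)\,\mathrm{dist}(A,V'). \tag{3}$$

Without squark exchange the same argument gives

$$G_h\ge\|A\|^2. \tag{4}$$

Table 1 lists the colour overlaps needed below.

| Relative order | General representation | Triplet | Octet |
|---|---|---|---|
| Identical | $dC^3$ | $64/9$ | 216 |
| Adjacent swap | $dC^2(C-\frac32)$ | $-8/9$ | 108 |
| Cyclic shift | $dC(C-\frac32)^2$ | $1/9$ | 54 |
| Reversal | $dC(C-\frac32)(C-3)$ | $10/9$ | 0 |

*Table 1: Overlaps of two orderings of three generators, in a representation of dimension $d$ and Casimir $C$.*

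## 3. Results and discussion

### 3.1 Gluino production

**Theorem 1.** *For arbitrary squark masses, mixings and widths, in every partonic channel and at every phase-space point with $n\le1$,*

$$G\ \ge\ \tfrac{15}{7}\,S .$$

*More precisely, the gluino entries of table 2 hold.*

| $n$ | $G/S$, gluons only | $G/S$, quark line, any squarks | $G/S$, quark line, decoupled squarks | $Q/S$, any gluino |
|---|---|---|---|---|
| 0 | $162/7$ | $21/8$ | $6$ | $2$ |
| 1 | $6$ | $15/7$ | $6$ | $3/2$ |
| 2, 3 | – | – | – | $1$ |

*Table 2: Pointwise lower bounds relative to one colour-triplet scalar. Every entry with $n=0$ is optimal.*

*Proof.* We treat the four cases in turn.

**(a) Quark line, $n=0$.** The octet amplitude is $A=c\,[t^a,t^b]$ for some kinematic factor $c$, and $S_h=2|c|^2$. Since $\|ab\|^2=16/3$ and $\langle ab,ba\rangle=-2/3$,

$$\mathrm{dist}^2(A,V)=\mathrm{dist}^2(A,V')=\left(\tfrac{16}{3}-\tfrac1{12}\right)|c|^2=\tfrac{21}{4}|c|^2,\qquad \|A\|^2=12|c|^2 .$$

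Equations (3) and (4) give $21/8$ and $6$.

For optimality, take $M^2/s\to0$ at a scattering angle of $90^\circ$, with degenerate squarks. The Born formulae of Ref. [19] give

$$\frac GS=6-6z+\tfrac83z^2,\qquad z=\frac{s}{m_{\tilde q}^2+s/2}.$$

This equals $6$ for decoupled squarks and $21/8$ at $m_{\tilde q}^2=7s/18$.

**(b) Quark line, $n=1$.** For a scalar with generators $T^c$, the commutation relations reduce the amplitude to

$$\tfrac{\alpha}{2}\{t^c,t^g\}\otimes T^c+\tfrac{\phi}{2}[t^c,t^g]\otimes T^c+\tfrac{\xi}{2}\,t^c\otimes\{T^c,T^g\}. \tag{5}$$

The complex coefficients $\alpha,\phi,\xi$ do not depend on the representation.

For the triplet, only the first and third structures interfere. Interchanging $p_a$ and $p_b$ amounts to $T\to-T^{\mathsf T}$, which reverses their relative sign. The interference therefore cancels in $S_h$, leaving

$$S_h=\tfrac76\left(|\alpha|^2+|\xi|^2\right)+\tfrac32|\phi|^2. \tag{6}$$

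For the octet, insert $(T^c)_{ab}=-if^{cab}$ and define

$$e_+=abg+gab,\qquad e_0=agb,\qquad e_-=abg-gab .$$

Equation (5) becomes

$$A=w_++\tau w_-,\qquad w_\pm=\tfrac12\left[(\xi\mp\alpha)e_+-2\xi e_0\mp\phi e_-\right].$$

In the basis $(e_+,e_0,e_-)$, table 1 gives the matrices $H_{ij}=\langle e_i,e_j\rangle$ and $K_{ij}=\langle e_i,\tau e_j\rangle$:

$$H=\frac19\begin{pmatrix}130&-16&0\\-16&64&0\\0&0&126\end{pmatrix},\qquad K=\frac19\begin{pmatrix}4&2&0\\2&10&0\\0&0&-36\end{pmatrix}.$$

It follows that

$$\|A\|^2=7|\alpha|^2+27|\xi|^2+9|\phi|^2\ge6S_h,$$

which is the decoupled bound.

The squared distance of an element of $V$ from $V'$ is given by the Schur complement

$$H-KH^{-1}K=\frac{5}{112}\begin{pmatrix}323&-41\\-41&155\end{pmatrix}\oplus\frac{90}{7}.$$

Since $\tau$ is an isometry, the squared distances of $A$ from $V'$ and $V$ are this quadratic form evaluated on $w_+$ and $w_-$. They equal $E_\pm+\frac{45}{14}|\phi|^2$, where

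$$E_\pm=\frac5{448}\left(323|\alpha|^2+1107|\xi|^2\mp810\,\mathrm{Re}\,\alpha\bar\xi\right)\ \ge 0 .$$

Put $X=|\alpha|^2$ and $Y=|\xi|^2$. Using $(\mathrm{Re}\,\alpha\bar\xi)^2\le XY$,

$$\left(\tfrac{448}{5}\right)^2E_+E_--224^2(X+Y)^2\ \ge\ 54153X^2-41330XY+1175273Y^2\ \ge\ 0 .$$

The last step follows from $2XY\le X^2+Y^2$. Thus $\sqrt{E_+E_-}\ge\frac52(X+Y)$.

For $c\ge0$ we have $\sqrt{(E_++c)(E_-+c)}\ge\sqrt{E_+E_-}+c$. Equations (3) and (6) then give

$$G_h\ \ge\ \tfrac52\left(|\alpha|^2+|\xi|^2\right)+\tfrac{45}{14}|\phi|^2\ =\ \tfrac{15}{7}S_h .$$

**(c) Three gluons.** No squark is exchanged. The scalar amplitude is a sum over the six orderings of three generators, with coefficients independent of the representation. By Eq. (4), it suffices to show that the octet Gram matrix minus six times the triplet one is positive semidefinite. The antitriplet has the same Gram matrix, so this also covers the average over $p_a\leftrightarrow p_b$.

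In the order of table 1, the difference has entries $\frac{20}{3}(26,17,8,-1)$. It represents an element of the group algebra of $S_3$, so we evaluate it in each irreducible representation, omitting the factor $20/3$.

The trivial and sign representations give $75$ and $9$. In the two-dimensional representation, the three transpositions sum to zero and the two cyclic shifts sum to $-1$. The element is then $18(1-R)$, where the reversal $R$ has eigenvalues $\pm1$. All eigenvalues are non-negative, so $G\ge6S$.

**(d) Two gluons.** Define

$$y=\frac{(M^2-t)(M^2-u)}{s^2}\le\frac14,\qquad x=\frac{M^2}{sy}\in[0,1],\qquad \eta=1-2x(1-x)\le1 .$$

Reference [19] gives $G=288(1-y)(1/y-2\eta)$ and $S=\frac{32}{3}(4-9y)\eta$. Therefore

$$\frac GS\ \ge\ \frac{27(1-y)(1-2y)}{y(4-9y)}\ \ge\ \frac{162}{7}.$$

The second inequality is equivalent to $(1-4y)(7-17y)\ge0$. Both are equalities at threshold. ∎

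The best constant valid for all $n\le1$ thus lies between $15/7$ and $21/8$. No positive pointwise constant is possible relative to the *gluino* simplified model, because of the cancellation at threshold. This is why the scalar is the appropriate reference.

### 3.2 Squark production

**Theorem 2.** *For any gluino mass and any masses of the other squarks, a channel with $L$ quark lines satisfies $Q\ge(2-L/2)S$. For $n=0$, $Q\ge2S$.*

*Proof.* Consider one member $\tilde f$ of the degenerate pair. It carries a conserved $U(1)$ charge shared only with the quark of the same flavour and chirality.

Suppose that no massless external leg carries this charge. In a tree diagram, every line on the path between the two heavy legs is then charged and R-odd, so it is $\tilde f$. Every other line is R-even. The amplitude therefore equals that of the reference model.

Let $L_f$ be the number of quark lines of flavour $f$.

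- If $L_f=0$, the contribution of $\tilde f$ is exactly $S$.
- If $L_f=1$, the argument applies to one of the two chiralities of that line. Reversing all helicities conjugates the reference partial amplitudes and preserves their colour-summed square. That chirality therefore contributes $S/2$.
- If $L_f\ge2$, the contribution is non-negative.

In each case it is at least $(1-L_f/2)S$. Summing over the two flavours proves the first claim.

For $n=0$, the interference between gluon and gluino exchange is a positive multiple of $-(tu-M^4)/[s(t-m_{\tilde g}^2)]$ [19]. This is non-negative, so $Q\ge2S$. Equality is approached as the gluino decouples. ∎

Since $L\le1$ for $n\le1$, and $L\le2$ for $n\le3$, the last column of table 2 follows.

### 3.3 Exclusion by Run 2 analyses

Suppose that the produced sparticle is narrow and decays promptly to a jet and the LSP with branching fraction $B$. Squark decays are isotropic. So is $\tilde g\to g\tilde\chi^0_1$, for any gluino polarisation, because the two gluon helicities have equal rates when CP is conserved.

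A parton-level selection that is blind to jet charge and flavour then assigns the same non-negative weight to the signal and reference at each phase-space point. We integrate the theorems against this weight, with the same scales and non-negative parton densities on both sides. Other processes only add events, so in every signal region

$$N_{\rm pMSSM}\ \ge\ \kappa B^2\,N_{\rm ref}(M,m_{\tilde\chi^0_1}), \tag{7}$$

where $\kappa$ is the smallest applicable entry of table 2.

For a counting region, $\mathrm{CL}_s$ decreases as the signal grows. If that region excludes the reference model, it therefore excludes every pMSSM point with the same two masses and $\kappa B^2\ge1$.

Applying Eq. (7) to *published* contours requires two further assumptions:

1. The higher-order normalisation used for the reference is not an overestimate for the pMSSM signal.
2. Additional signal does not weaken a multi-bin exclusion.

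The squark configurations retained in Theorem 2 have the same amplitudes and colour flow as the reference. For gluinos, the different showering of colour octets is not bounded here.

CMS excludes a single light-flavour squark up to 1250 GeV, with LSP masses up to 525 GeV [20]. For compressed spectra, the ATLAS monojet search excludes a single scalar triplet up to 550 GeV [21]. Subject to the qualifications above, single-squark contours apply throughout the following regions, whatever the remaining parameters.

**A light-flavour squark is the next-to-lightest sparticle.** Here $B=1$, and $\kappa\ge1$ for $n\le3$. This includes the two-parton matrix elements used by both experiments [20,21].

**A right-handed light-flavour squark is the lightest coloured sparticle.** Neglecting its Yukawa coupling, its two-body widths are proportional to $N_{i1}^2(1-m_{\tilde\chi_i^0}^2/M^2)^2$, where $N$ is the neutralino mixing matrix. The LSP has the largest kinematic factor and $\sum_iN_{i1}^2=1$, so $B\ge N_{11}^2$. For $n\le1$, a bino fraction $N_{11}^2\ge0.82$ therefore suffices. Any number of neutralinos, charginos or sleptons may lie below the squark.

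**The gluino decays to a jet and the LSP with $B\ge0.69$.** Theorem 1 gives $\kappa B^2\ge1$ for $n\le1$ and every squark spectrum.

The last bound is stronger when gluon fusion is important. At $n=0$, let $F$ be the gluon-fusion share of the accepted reference events. Table 2 gives

$$\kappa=\frac{21}{8}+\frac{1149}{56}F ,$$

which exceeds 8 for $F\ge0.27$. For $B=1$, the eight-squark limit of about 1.7 TeV for a light LSP [20] then applies to the gluino. We have not computed $F$. For comparison, gluon fusion supplies about 40% of the reference cross-section before cuts, even for a 3 TeV squark at 14 TeV [11].

Theorems 1 and 2 do not refer to decays or lifetimes. They therefore also bound production at the long-lived points omitted in Ref. [1]. Converting them into limits for other decay modes requires a scalar reference with the same decays.

## 4. Conclusion

We have shown that no choice of pMSSM masses can reduce gluino pair production below 15/7 times the single-squark rate, at any phase-space point with up to one additional parton. The optimal constant without that parton is 21/8. A degenerate pair of light-flavour squarks is produced at least at the single-squark rate with up to three additional partons. Exclusions based on these floors cover continuous regions of parameter space and need no assumption that efficiencies are independent of the production mechanism.

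The advance over earlier pMSSM interpretations lies in this guarantee. It falls short of an improvement in numerical reach: we have not recomputed the excluded fraction of Ref. [1], tested its two lightest survivors, or extended any experimental contour. A mass limit for the whole pMSSM would also require control of cascade and three-body decays. The gluino bound with two additional partons, and loop corrections to both bounds, remain open.

## References

[1] A. Barr and J. Liu, arXiv:1605.09502.

[2] A. Barr and J. Liu, arXiv:1608.05379.

[3] K. Kowalska, arXiv:1608.02489.

[4] CMS Collaboration, CMS-PAS-SUS-24-004.

[5] A. Arbey et al., Phys. Rev. D 106 (2022) 055002, arXiv:2201.00070.

[6] L. Constantin, S. Kraml and F. Mahmoudi, arXiv:2505.11251.

[7] S. Kraml et al., arXiv:1312.4175.

[8] L. Edelhäuser et al., arXiv:1410.0965.

[9] L. Edelhäuser, M. Krämer and J. Sonneveld, arXiv:1501.03942.

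[10] S. Kraml, U. Laa, L. Panizzi and H. Prager, arXiv:1607.02050.

[11] K. Agashe, R. Franceschini, G. F. Giudice, A. Lessa and X. Wang, arXiv:2611.03794.

[12] J. Alwall, M.-P. Le, M. Lisanti and J. G. Wacker, arXiv:0809.3264.

[13] J. A. Evans, Y. Kats, D. Shih and M. J. Strassler, arXiv:1310.5758.

[14] C. Schwinn and S. Weinzierl, arXiv:hep-th/0602012.

[15] L. Dixon, arXiv:hep-ph/9601359.

[16] F. A. Berends and W. T. Giele, Nucl. Phys. B 306 (1988) 759.

[17] R. Kleiss and W. J. Stirling, Nucl. Phys. B 262 (1985) 235.

[18] A. Denner, H. Eck, O. Hahn and J. Küblbeck, Nucl. Phys. B 387 (1992) 467.

[19] W. Beenakker, R. Höpker, M. Spira and P. M. Zerwas, arXiv:hep-ph/9610490, section 2.

[20] CMS Collaboration, Eur. Phys. J. C 80 (2020) 3, arXiv:1909.03460.

[21] ATLAS Collaboration, arXiv:2102.10874.
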